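\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An elementary approach to minimal subgroups of $\GL_2(\Z_S)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois representations, profinite groups, congruence subgroups.}

\begin{abstract}
Let $S$ be a finite nonempty set of primes. Daniels and Rouse call a finite index subgroup of $\GL_2(\Z_S)$ \emph{minimal} if it has surjective determinant and none of its proper closed subgroups does. They proved that such groups exist only for $S=\{2\}$, and that in this case every finite index subgroup with surjective determinant contains one. We give short, self-contained proofs of both statements. The first follows from Sylow's theorems by looking at the largest prime in $S$, and the same argument answers a question of Daniels and Rouse about CM elliptic curves. For the second, the Cayley--Hamilton identity replaces $p$-adic Lie theory, and one matrix product replaces a computer check of $96^2$ cases.
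\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E/\Q$ be an elliptic curve, let $S$ be a finite nonempty set of primes, and put $\Z_S=\prod_{p\in S}\Z_p$. The Galois action on the torsion points of $E$ gives a representation
\[
\rho_{E,S}\colon\Gal(\overline\Q/\Q)\to\GL_2(\Z_S).
\]
Its determinant is onto by the Weil pairing, and its image has finite index unless $E$ has complex multiplication \cite[Chapter IV]{Serre68}. Can the image be so small that passing to any proper closed subgroup loses part of the determinant? This question led Daniels and Rouse \cite{DR} to the following notion.

\begin{defn}
A finite index subgroup $H\subseteq\GL_2(\Z_S)$ is {\bfseries minimal} if $\det(H)=\Z_S^\times$ and no proper closed subgroup of $H$ has this property.
\end{defn}

Two examples show what to expect.

\subsection{Two examples}\label{sub:examples}

Suppose first that $S=\{p\}$ with $p$ odd. Then $\Z_p^\times$ is procyclic, and a minimal group would be topologically generated by any of its elements whose determinant generates $\Z_p^\times$. No finite index subgroup of $\GL_2(\Z_p)$ is abelian, so there are no minimal groups. For larger $S$ the group $\Z_S^\times$ needs several generators, but its $p$-part still needs only one if $p$ is the \emph{largest} prime in $S$. We will see that this is enough.

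Now let $S=\{2\}$ and consider
\[
A=\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&2\\-2&1\end{pmatrix}.
\]
These matrices topologically generate a pro-$2$ group with surjective determinant. Since $\Z_2^\times$ itself needs two generators, there is no room for a smaller closed subgroup with the same determinant. The only difficulty is to show that the group has finite index. We will see that this can be read off from the \emph{linear span} of its elements (Remark~\ref{rmk:example}).

\subsection{Results and outline}

We give new proofs of the two main theorems of \cite{DR}. The first excludes odd primes.

\begin{thm}[{\cite[Theorem 1.3]{DR}}]\label{thm:two}
If $S$ is a finite nonempty set of primes and $\GL_2(\Z_S)$ has a minimal subgroup, then $S=\{2\}$.
\end{thm}

The proof in \cite{DR} shows that the reductions of a minimal group modulo prime powers are nilpotent. It then factors their elements, computes a centralizer, and reaches a contradiction with quadratic residues. We keep the idea of the first step, which we obtain directly from Sylow's theorems, and replace the rest by the observation that $(\Z/p\Z)^4$ is not cyclic. Because it uses so little about matrices, this argument also answers \cite[Question 3.7]{DR} in the negative (Corollary~\ref{cor:CM}).

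The second theorem supplies minimal groups when $S=\{2\}$.

\begin{thm}[{\cite[Theorem 1.4]{DR}}]\label{thm:many}
Every finite index subgroup $H\subseteq\GL_2(\Z_2)$ with $\det(H)=\Z_2^\times$ contains a minimal subgroup of finite index.
\end{thm}

Here the saving is greater. Daniels and Rouse deduce this theorem from the fact that almost every pair of matrices topologically generates an open subgroup \cite[Theorem 4.3]{DR}. They prove that fact using the Lie theory of uniform groups, a lemma on zeros of $2$-adic power series, and a computer verification that $96^2$ power series are nonzero. We prove it in full (Theorem~\ref{thm:generic}) from one commutator identity and one polynomial, whose nonvanishing is checked by hand.

Section~\ref{sec:back} fixes notation and describes earlier work. We prove Theorem~\ref{thm:two} in Section~\ref{sec:odd}, where we also treat symplectic groups and CM elliptic curves. We prove Theorem~\ref{thm:many} in Section~\ref{sec:even}. No result of \cite{DR} is assumed.

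\section{Background}\label{sec:back}

This section collects the textbook facts that we need and records the sources of the ideas. A reference for profinite groups is \cite[Chapter 1]{DDMS}.

\subsection{Profinite groups}

We write $\langle A,B\rangle$ for the closed subgroup generated by $A$ and $B$. Every proper closed subgroup of a profinite group lies in a maximal one, which is open. Thus minimality can be tested on maximal closed subgroups, as in \cite[Definition 1.1]{DR}. In a pro-$2$ group these subgroups have index $2$.

We have $\Z_2^\times=\{\pm1\}\times(1+4\Z_2)$. The second factor is isomorphic to $\Z_2$ and is topologically generated by any element congruent to $5$ modulo $8$. Hence any unit other than $\pm1$ generates a closed subgroup of finite index, and two units congruent to $3$ and $5$ modulo $8$ topologically generate $\Z_2^\times$.

\subsection{Congruence subgroups}

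If $N$ is a positive integer with all its prime factors in $S$, let $\Gamma(N)$ be the kernel of $\GL_2(\Z_S)\to\GL_2(\Z/N\Z)$. A subgroup is open, or has \emph{finite level}, when it contains some $\Gamma(N)$. The following standard lemma lets us use ``open'' and ``finite index'' interchangeably.

\begin{lemma}\label{lem:level}
Every finite index subgroup $H\subseteq\GL_2(\Z_S)$ contains $\Gamma(N)$ for some $N$ divisible by all the primes in $S$.
\end{lemma}

\begin{proof}
The group $H$ contains a normal subgroup of $\GL_2(\Z_S)$ of some finite index $m$, so it contains all $m$th powers. Let $r=\prod_{p\in S}p$ and $N=mr^2$. Since $m^jj!\binom{1/m}{j}\in\Z$ and $v_p(j!)\le j$, the $j$th term of $\sum_{j\geq0}\binom{1/m}{j}(NX)^j$ is divisible by $r^j$ for every $X\in M_2(\Z_S)$. The series therefore converges to an $m$th root of $I+NX$ in $\GL_2(\Z_S)$.
\end{proof}

\subsection{Earlier work}

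A surjection of groups that is not surjective on any proper subgroup is known as a Frattini extension; see \cite{CKK}. The group theory in Section~\ref{sec:odd} is standard in that subject, and its main step is the classical Frattini argument. The relevance of nilpotence to minimal groups was noticed in \cite{DR}. What we add is the choice of the largest prime.

In Section~\ref{sec:even} we keep the overall plan of \cite{DR}: take two generic matrices with determinants $3$ and $5$ modulo $8$, pass to twelfth powers, and detect openness by a $4\times4$ determinant whose zero set is null by Fubini's theorem. Barnea and Larsen \cite[Theorem 4.5]{BL} had earlier proved a random generation theorem for semisimple groups over local fields. Barnea, Lucchini, Piccolo and Vannacci \cite{BLPV} use a polynomial rank condition for a similar purpose, after passing to the Lie algebra by Lazard's correspondence.

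The idea of studying a group of $2\times2$ matrices through a linear span, without logarithms, is due to Pink \cite{Pink} for odd $p$. Lombardo \cite{Lom1,Lom2} proved explicit openness criteria of this kind that include $p=2$. Proposition~\ref{prop:span} belongs to the same family, and our contribution is its short direct proof. Taking commutators with elements close to the identity is a familiar device (see \cite[Section 3]{DP}), as is the successive approximation at the end (see \cite[IV-23, Lemma 3]{Serre68}).

\section{Odd primes rule out minimality}\label{sec:odd}

Throughout this section $S$ is a finite set of primes containing an odd prime, and $p$ is its largest element. In particular, $p$ is odd.

\begin{prop}\label{prop:cyclic}
Let $H$ be a profinite group and let $\delta\colon H\to\Z_S^\times$ be a continuous surjective homomorphism that is not surjective on any proper open subgroup. Then for every open normal subgroup $U\subseteq H$, the Sylow $p$-subgroups of $H/U$ are cyclic.
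\end{prop}

\begin{proof}
Put $G=H/U$ and $C=\Z_S^\times/\delta(U)$. The induced map $\delta\colon G\to C$ is onto, and by hypothesis no proper subgroup of $G$ maps onto $C$. The group $C$ is a quotient of $\prod_{q\in S}(\Z/q^j\Z)^\times$ for some $j\geq1$. The factor with $q=p$ is cyclic, and the others have order $q^{j-1}(q-1)$, which is prime to $p$ because $q<p$. So the Sylow $p$-subgroup of $C$ is cyclic.

Let $K$ be the kernel of $G\to C$, let $P$ be a Sylow subgroup of $G$ for any prime, and let $g\in G$. As $C$ is abelian, $P$ and $gPg^{-1}$ are both Sylow subgroups of $KP$. Hence $gPg^{-1}=kPk^{-1}$ for some $k\in K$. The element $k^{-1}g$ normalizes $P$ and has the same image in $C$ as $g$. Thus the normalizer of $P$ maps onto $C$, and so $P$ is normal in $G$.

The product $Q$ of the Sylow subgroups for the primes other than $p$ is therefore a normal subgroup, and $G/Q$ is isomorphic to the Sylow $p$-subgroup of $G$. Its quotient $C/\delta(Q)$ is a $p$-group, so it is cyclic by the first paragraph. Choose $x\in G$ mapping to a generator. Then $\langle x\rangle Q$ maps onto $C$, so it equals $G$, and $G/Q$ is cyclic.
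\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $S\ne\{2\}$ and that $H\subseteq\GL_2(\Z_S)$ is minimal. Take $N$ as in Lemma~\ref{lem:level}. By Proposition~\ref{prop:cyclic}, every $p$-subgroup of $H/\Gamma(pN)$ is cyclic. But $I+NX\mapsto X\bmod p$ identifies the subgroup $\Gamma(N)/\Gamma(pN)$ with $(\Z/p\Z)^4$, a contradiction.
\end{proof}

\subsection{An aside on symplectic groups}

For a principally polarized abelian variety of dimension $g$, one replaces $\GL_2$ by $\GSp_{2g}$ and the determinant by the multiplier. This case, which is handled by a separate calculation in \cite[Section 3.1]{DR}, needs no new argument. For sufficiently divisible $N$, a given open subgroup of $\GSp_{2g}(\Z_S)$ contains $\left(\begin{smallmatrix}I_g&NI_g\\0&I_g\end{smallmatrix}\right)$ and its transpose, and modulo $pN$ these generate $(\Z/p\Z)^2$. By Proposition~\ref{prop:cyclic}, if the multiplier is surjective on this subgroup, then it is surjective on a smaller open subgroup.

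\subsection{An aside on CM elliptic curves}

Galois images of CM elliptic curves have infinite index, and \cite[Question 3.7]{DR} asks whether all the maximal closed subgroups of such an image can come from $\Z_S^\times$ when $S$ contains an odd prime. They cannot.

We use the following form of the CM open image theorem (\cite[Section 4.5]{Serre72}; see also \cite[Section 1.3]{BC}). If $E$ has CM by an order $\OO$ and is defined over a number field containing $\OO$, then its mod $n$ Galois image is a subgroup of $(\OO/n\OO)^\times$ whose index is bounded independently of $n$. This result is needed only for the next corollary.

\begin{cor}\label{cor:CM}
Let $S$ be a finite set of primes containing an odd prime, and let $H$ be the $S$-adic Galois image of a CM elliptic curve over a number field $L$. If $\det(H)=\Z_S^\times$, then some maximal closed subgroup of $H$ has surjective determinant.
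\end{cor}

\begin{proof}
If not, Proposition~\ref{prop:cyclic} shows that for every $k\geq1$, all $p$-subgroups of the mod $p^k$ image are cyclic. This remains true after we enlarge $L$ to contain the CM order $\OO$. The subgroup $(1+p\OO)/(1+p^k\OO)$ of $(\OO/p^k\OO)^\times$ has order $p^{2k-2}$ and exponent dividing $p^{k-1}$. The image meets it in a cyclic group, hence in at most $p^{k-1}$ elements. So the image has index at least $p^{k-1}$, which is impossible for large $k$.
\end{proof}

\section{Minimal $2$-adic groups are easy to find}\label{sec:even}

From now on $S=\{2\}$, and $E_{ij}$ denotes the usual matrix unit. For $2\times2$ matrices $A$ and $B$, let $D(A,B)$ be the determinant of the $4\times4$ matrix whose columns list the entries of
\[
I,\quad A^{12},\quad B^{12},\quad A^{12}B^{12}.
\]
This is a polynomial with integer coefficients in the eight entries of $A$ and $B$. Theorem~\ref{thm:many} will follow from an explicit form of \cite[Theorem 4.3]{DR}.

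\begin{thm}\label{thm:generic}
Let $A,B\in\GL_2(\Z_2)$. If $\det(A)\ne\pm1$ and $D(A,B)\ne0$, then $\langle A,B\rangle$ has finite index in $\GL_2(\Z_2)$. These conditions hold for all pairs $(A,B)$ outside a set of Haar measure zero.
\end{thm}

The main step is to pass from a large linear span to a large group.

\begin{prop}\label{prop:span}
Let $G\subseteq\Gamma(4)$ be a closed subgroup whose $\Z_2$-linear span contains $2^cM_2(\Z_2)$, where $c\ge0$. Then $G$ contains $\SL_2(\Z_2)\cap\Gamma(2^{4c+1})$.
\end{prop}

\begin{proof}
Put $G_1=G\cap\SL_2(\Z_2)$, and for $n\ge1$ let
\[
W_n=\{X\in M_2(\Z_2): I+2^nX\equiv t\pmod{2^{2n}}\text{ for some }t\in G_1\}.
\]
This set contains $0$ and is closed under addition, and membership depends only on $X$ modulo $2^n$. So it is a $\Z_2$-module.

Every $g\in G$ satisfies $g^2=\tr(g)g-\det(g)I$, and $\tr(g)\equiv2\pmod4$ is twice a unit. Applying this to $g,g^2,g^4,\dots$ in turn gives $g^{2^n}=aI+2^nbg$ with $a\in\Z_2$ and $b\in\Z_2^\times$. Reducing modulo $2$ shows that $a$ is also a unit, so
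\[
g^{2^n}=a(I+2^nug)\qquad\text{with }a,u\in\Z_2^\times.
\]
For any $h\in G$, the group $G_1$ contains the commutator
\begin{align*}
hg^{2^n}h^{-1}g^{-2^n}&=(I+2^nu\,hgh^{-1})(I+2^nug)^{-1}\\
&\equiv I+2^nu\,(hgh^{-1}-g)\pmod{2^{2n}}.
\end{align*}
Thus $hgh^{-1}-g\in W_n$. Replacing $g$ by $gh$, we find that
\[
hg-gh\in W_n\qquad\text{for all }g,h\in G.
\]
By bilinearity, $2^{2c}(XY-YX)\in W_n$ for all $X,Y\in M_2(\Z_2)$. For $(X,Y)=(E_{11},E_{12})$, $(E_{21},E_{11})$ and $(E_{12},E_{21})$, the matrix $XY-YX$ equals $E_{12}$, $E_{21}$ and $E_{11}-E_{22}$, respectively. Hence
\begin{equation}\label{eq:trace}
2^{2c}Z\in W_n\quad\text{for all $n\geq1$ and all $Z\in M_2(\Z_2)$ of trace zero.}
\end{equation}

Now let $m\ge4c+1$ and let $s=I+2^mY$ lie in $\SL_2(\Z_2)\cap\Gamma(2^m)$. Since $1=\det(s)=1+2^m\tr(Y)+2^{2m}\det(Y)$, the trace of $Y$ is even, so $Y$ is congruent modulo $2$ to a matrix $Z$ of trace zero. Apply \eqref{eq:trace} with $n=m-2c$, noting that $2n\ge m+1$. We obtain $t\in G_1$ with
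\[
t\equiv I+2^mZ\equiv s\pmod{2^{m+1}}.
\]
Then $t^{-1}s\in\SL_2(\Z_2)\cap\Gamma(2^{m+1})$, and we can repeat the step. So $s$ is a limit of elements of the closed group $G_1$, and $s\in G$.
\end{proof}

We also need a well-known fact about polynomials.

\begin{lemma}\label{lem:null}
The zero set in $\Z_2^n$ of a nonzero polynomial $f\in\Z[x_1,\dots,x_n]$ has measure zero.
\end{lemma}

\begin{proof}
For $n=1$ the set is finite. For $n>1$, view $f$ as a polynomial in $x_n$. By induction its leading coefficient is nonzero at almost every $(x_1,\dots,x_{n-1})$, and at such a point only finitely many $x_n$ give a zero of $f$. Now apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $M=\langle A,B\rangle$. The group $\GL_2(\Z/2\Z)$ has order $6$, and squares of elements of $\Gamma(2)$ lie in $\Gamma(4)$, so $A^{12},B^{12}\in\Gamma(4)$. If $D(A,B)\neq0$, then by Cramer's rule Proposition~\ref{prop:span} applies to $M\cap\Gamma(4)$ with $c=v_2(D(A,B))$. Hence $M\cap\SL_2(\Z_2)$ has finite index in $\SL_2(\Z_2)$. If also $\det(A)\ne\pm1$, then $\det(M)$ has finite index in $\Z_2^\times$. The index of $M$ in $\GL_2(\Z_2)$ is the product of these two indices, so it is finite.

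To see that $D$ is not the zero polynomial, take $A=I+E_{12}$ and $B=I+E_{21}$. The four matrices defining $D$ are then
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&12\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\12&1\end{pmatrix},\quad
\begin{pmatrix}145&12\\12&1\end{pmatrix},
\]
which are linearly independent. So Lemma~\ref{lem:null} applies to $(\det(A)^2-1)D(A,B)$. Finally, Haar measure on $\GL_2(\Z_2)$ is a constant multiple of the restriction of additive Haar measure on $M_2(\Z_2)$, because each gives equal mass to all cosets of $\Gamma(2^n)$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:level}, $H$ is open. Let $P\subseteq H$ be the preimage of a Sylow $2$-subgroup of the image of $H$ in $\GL_2(\Z/2\Z)$. Since $\Gamma(2)$ is pro-$2$, the group $P$ is an open pro-$2$ subgroup of odd index in $H$. Then $\det(P)$ is closed and of odd index in the pro-$2$ group $\Z_2^\times$, so $\det(P)=\Z_2^\times$.

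The pairs $(A,B)\in P^2$ with $\det(A)\equiv3$ and $\det(B)\equiv5\pmod8$ thus form a nonempty open set, which has positive measure. By Theorem~\ref{thm:generic}, one of them generates a closed subgroup $M\subseteq P$ of finite index, and $\det(M)=\Z_2^\times$.

Every maximal closed subgroup of the pro-$2$ group $M$ is the kernel of a nontrivial continuous character $M\to\{\pm1\}$. Such a character is determined by its values at $A$ and $B$, so there are at most three. Composing the determinant with the three nontrivial characters of $(\Z/8\Z)^\times$ accounts for all of them. Hence no maximal closed subgroup has surjective determinant, and $M$ is minimal.
\end{proof}

\begin{remark}
The proof shows that in an open pro-$2$ subgroup, almost every pair with $\det(\langle A,B\rangle)=\Z_2^\times$ generates a minimal group. The pro-$2$ condition is not stated in the corresponding discussion in \cite{DR}, but it is needed. Every pair congruent modulo $8$ to $\left(\begin{smallmatrix}0&-3\\1&0\end{smallmatrix}\right),\left(\begin{smallmatrix}1&1\\0&5\end{smallmatrix}\right)$ generates a group that maps onto both $\Z_2^\times$ and $\GL_2(\Z/2\Z)$, and such a group has a closed subgroup of index $3$ with surjective determinant.
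\end{remark}

\begin{remark}\label{rmk:example}
For the matrices $A,B\in\Gamma(2)$ of Section~\ref{sub:examples}, we have $A^2-I=8E_{11}$ and $B^2+3I=4(E_{12}-E_{21})$. The span of $\langle A^2,B^2\rangle\subseteq\Gamma(4)$ is a ring containing $I$ and these two matrices, so it contains $32M_2(\Z_2)$. Since $\det(A)=3$ and $\det(B)=5$, Proposition~\ref{prop:span} shows that $\langle A,B\rangle$ has finite index. It is minimal by the last paragraph of the proof above.
\end{remark}

\end{document}
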